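\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Round-Optimal Task Graphs for Cut Circuits Running on Multiple QPUs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A runtime that spreads a cut quantum circuit over several quantum processing units (QPUs) pays both for the shots it executes and for the rounds of tasks it must wait for. The Q-IRIS circuit-cutting workflow uses one round, with a workload exponential in the number $K$ of wire cuts. Learning-based cutting needs only polynomially many shots on tree-structured circuits, but takes up to $K+1$ rounds. We determine the tradeoff between these extremes. For every rooted tree of black-box fragments joined by $d$-dimensional wires, and every $r$, the optimal number of shots for estimating a product observable to error $\eps$ in $r$ rounds lies between $d^{w}/400$ and $O(d^{w+3}K^2/\eps^2)$. Here $w$ is an efficiently computable branching number of the tree, equal to $K^{1/r}+O(1)$ in the worst case. For fixed $d$ and $\eps$, the number of rounds necessary and sufficient for a polynomial shot cost is therefore $(1+o(1))\ln K/\ln\ln K$. On qubit wires, $\lfloor\log_2(K+2)\rfloor$ rounds and $O(K^2/\eps^2)$ shots always suffice, against up to $K+1$ rounds and $\tilde O(K^3/\eps^2)$ shots previously. As a case study, we give a 19-task graph for the circuit that Q-IRIS runs with 192 tasks, with a smaller proved standard error at the same shot budget.
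\end{abstract}

\section{Introduction}
Circuit cutting replaces a wide quantum circuit by experiments on narrow fragments~\cite{peng}. A task-based runtime can run independent experiments side by side, so the cost of shots can be shared among QPUs. Waiting cannot be shared in this way. If one experiment is designed from the outcome of another, the second enters the queue only after the first has returned. A cutting workflow therefore has two costs, its number of shots and its number of sequential rounds. The question for a scheduler is how few shots suffice in a given number of rounds.

Earlier work sits at the two ends of this tradeoff. Miniskar et al.~\cite{qiris} connect the IRIS scheduler to several quantum back-ends and run a twice-cut Greenberger--Horne--Zeilinger (GHZ) circuit as one round of 192 tasks. They attribute their hardware run time of about 22{,}000 seconds to waiting for the device. Their later QWeaver workflow~\cite{qweaver} also uses one round, with $8^K$ programs per fragment. Optimal quasi-probability decompositions~\cite{brenner,doubly} lower the base of the exponential, and one-round tomographic methods~\cite{peng,csp} remain exponential in the number of cuts that meet a fragment. At the other end, Harada, Wada, Yamamoto and Endo~\cite{hwye} obtain $\tilde O(d^3K^3/\eps^2)$ shots on every rooted tree by learning effective observables from the leaves upward, which takes one round per level. They also prove an $\Omega((d+1)^K/\eps^2)$ bound on stars for cutting rules fixed in advance. We know of no earlier bound for an intermediate number of rounds.

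This paper settles the tradeoff for every rooted tree and every number of rounds, up to a factor $O(d^3K^2/\eps^2)$ in shots. Our schedule starts a fragment while a few of its downstream subtrees are unfinished, and stores classical shadows of the corresponding wires for later use. A lower bound shows that no protocol has a smaller exponent, even with ancillas, joint measurements of cut wires, and classical feed-forward. Table~\ref{tab:compare} summarizes the comparison. We also extend the worst-case round threshold to trees with arbitrary wire directions and revisit the GHZ example of~\cite{qiris}. All results are analytical and assume noiseless devices.

\begin{table*}[t]
\centering
\caption{Rounds and shots for a product observable on a rooted tree with $K$ cuts of dimension $d$}
\label{tab:compare}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lcc}
\hline
\textbf{Method} & \textbf{Rounds} & \textbf{Shots}\\
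\hline\hline
Quasi-probability cutting with feed-forward~\cite{brenner,doubly} & $1$ & $O((2d-1)^{2K}/\eps^2)$\\
Learning-based cutting~\cite{hwye} & $\text{depth}+1\le K+1$ & $\tilde O(d^3K^3/\eps^2)$\\
\hline
This work & $\text{depth}+1$ & $O(d^3K^2/\eps^2)$\\
This work & $\lfloor\log_2(K+2)\rfloor$ & $O(d^4K^2/\eps^2)$\\
This work & any $r$ & $O(d^{K^{1/r}+3}K^2/\eps^2)$\\
Lower bound for all protocols, worst tree (this work) & any $r$ & $\Omega(d^{K^{1/r}-2})$\\
\hline
\end{tabular}
\end{table*}

\section{Background}

\subsection{Wire cutting on trees}
We use the setting of~\cite{hwye}. Let $T$ be a rooted tree with $K\ge1$ edges, and let $T_v$ be the subtree rooted at $v$. Each edge is a cut wire of dimension $d=2^q\ge2$, directed from parent to child. Each vertex $v$ is a fragment, that is, a quantum channel $\Phi_v$ from its incoming wire to its outgoing wires and a local register $S_v$. The root has a trivial input. The registers $S_v$ may be of any size.

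We are given Hermitian operators $M_v$ on $S_v$ with operator norm $\|M_v\|\le1$. The goal is the expectation $\mu$ of $\bigotimes_v M_v$ in the uncut circuit. Define the \emph{effective observable} on the wire entering $v$ by
\begin{equation}\label{eq:rec}
O_v=\Phi_v^\dagger\Big(M_v\otimes\bigotimes_{c}O_c\Big),
\end{equation}
where $c$ ranges over the children of $v$. Then $\|O_v\|\le1$ and $O_{\rm root}=\mu$.

We use three standard facts. Pure states are written as projectors.

\emph{(F1) Two-designs.} Let $\psi$ be uniform on a finite set of pure states with $\E\,\psi^{\otimes2}=(I+\mathrm{SWAP})/(d(d+1))$. Examples are the stabilizer states and, for $d=2$, the four tetrahedral states. Put $F_\psi=d(d+1)\psi-dI$. Direct calculation gives, for every operator $B$,
\[
\E[\tr(B\psi)F_\psi]=B,\qquad \E F_\psi^2=(d^3+d^2-d)I.
\]

\emph{(F2) Clifford shadows~\cite{hkp}.} Measure a $D$-dimensional multi-qubit state $\sigma$ in a uniformly random Clifford basis, and let $\xi$ be the observed basis state. For Hermitian $A$, the variable $g=(D+1)\tr(A\xi)-\tr A$ has mean $\tr(A\sigma)$ and variance at most $3\tr A^2$. Hence $\E g^2\le4\tr A^2$.

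\emph{(F3) Kadison's inequality~\cite{kadison}.} For a channel $\Phi$ and Hermitian $X$, we have $\Phi^\dagger(X)^2\preceq\Phi^\dagger(X^2)$.

\subsection{Task graphs and rounds}
As in~\cite{hwye}, fragments are black boxes that can only be run. A \emph{shot} prepares a state on the input of one fragment and an optional ancilla, applies the fragment once, and measures the outputs and the ancilla with any finite-outcome measurement. No quantum state survives between shots. A \emph{task} is a group of shots with the same settings.

In each round of an \emph{$r$-round protocol}, the fragments are visited in a fixed order with ancestors first. The number and settings of the shots at $v$ may depend on a random seed, on all outcomes of earlier rounds, and on outcomes already seen in the current round at $v$ and its ancestors. The last kind of dependence is \emph{feed-forward}, which measure-and-prepare cuts use~\cite{brenner,doubly}. Our lower bound allows it. Our upper bounds do not use it, so all tasks of a round can be dispatched at once. A task graph with at most $r$ quantum tasks on any dependency chain is an $r$-round protocol.

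Fix $0<\eps<1$. Let $N_r(T)$ be the least $N$ such that some $r$-round protocol with at most $N$ shots estimates $\mu$ within $\eps$ with probability at least $2/3$, for all fragments and local observables. Taking the median of parallel repetitions raises this probability without adding rounds.

\section{Task graphs with late wires for few rounds}
\label{sec:design}
A \emph{schedule} assigns a round $t(v)\ge1$ to each fragment. The subtree $T_v$ is finished after round $h(v)=\max_{u\in T_v}t(u)$. A child $c$ of $v$, and the wire leading to it, is \emph{early} if $h(c)<t(v)$ and \emph{late} otherwise. Let $\ell_v$ be the number of late children of $v$.

The task graph computes an estimate $\hat O_v$ of each $O_v$ from data in $T_v$ only, so $\hat O_v$ is available after round $h(v)$. In round $t(v)$, fragment $v$ receives $n_v$ independent shots of the following form.
\begin{enumerate}
\item Prepare $\psi$ as in (F1) and apply $\Phi_v$. At the root, omit the input and set $F_\psi=1$.
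\item Measure $M_v$, with outcome $m$.
\item On each early wire measure $\hat O_c$, with outcome $a_c$.
\item Measure the late wires jointly in a random Clifford basis, and store the observed state $\xi$.
\end{enumerate}
Once the late estimates arrive, a classical task evaluates $g$ from (F2) for each shot, with $A=\bigotimes_{c\text{ late}}\hat O_c$ and $D=d^{\ell_v}$. It uses $g=1$ if $\ell_v=0$. It then sets $\hat O_v$ to the average of the $n_v$ matrices
\[
Y=zF_\psi,\qquad z=m\,g\prod_{c\text{ early}}a_c .
\]
The output is $\hat\mu=\hat O_{\rm root}$. No ancilla is used, and the classical work per shot is polynomial in $K$ and $d^{\ell_v+1}$.

For $d=2$ there is also a \emph{Pauli variant}. It measures each late wire in a random Pauli basis, stores the observed states $\xi_c$, and uses $g=\prod_{c\text{ late}}(3\tr(\hat O_c\xi_c)-\tr\hat O_c)$.

Learning effective observables from two-design probes and measuring in their eigenbases is due to~\cite{hwye}. Cutting with shadows appears in~\cite{csp}. What we add is the choice, wire by wire, between the two.

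For an integer $w\ge0$, the \emph{greedy schedule with threshold $w$} is defined from the leaves upward:
\[
t(v)=\min\{t\ge1:\ \text{at most $w$ children have } h(c)\ge t\}.
\]
It has $\ell_v\le w$ at every vertex. For $w=1$, $h$ is the Horton--Strahler number~\cite{esparza}, and other thresholds give higher-arity versions of it (compare~\cite{bdr}). The schedule is in the spirit of parallel tree contraction~\cite{millerreif}.

Its length is governed by the following subtrees. For $w\ge1$, a \emph{$(w,0)$-skeleton} is a single vertex, which is its apex. A \emph{$(w,j)$-skeleton} with apex $v$ consists of $w$ skeletons of type $(w,j-1)$ lying in the subtrees of $w$ distinct children of $v$, together with the paths from $v$ to their apexes. It is thus a subdivided complete $w$-ary tree of height $j$. Define
\[
w_r(T)=\max\{w:\ T\text{ contains a }(w,r)\text{-skeleton}\},
\]
with $w_r(T)=0$ if there is none.

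\begin{lemma}\label{lem:greedy}
Under the greedy schedule with threshold $w$, $h(v)\ge j+1$ if and only if $T_v$ contains a $(w+1,j)$-skeleton. Hence $w_r(T)$ is the least threshold for which this schedule ends within $r$ rounds.
\end{lemma}
\begin{proof}
Both conditions always hold for $j=0$. For $j\ge1$, $h(v)\ge j+1$ means that some $u\in T_v$ has $t(u)\ge j+1$. Equivalently, $u$ has at least $w+1$ children with $h(c)\ge j$. By induction, this says that $w+1$ child subtrees of $u$ contain $(w+1,j-1)$-skeletons, that is, $u$ is the apex of a $(w+1,j)$-skeleton.
\end{proof}

In particular, $w_r(T)$ can be computed by bisection on $w$, with one pass over the tree per step.

\section{Results}

\begin{theorem}\label{thm:main}
For every rooted tree $T$ with $K$ cuts, every $r\ge1$ and every $0<\eps<1$,
\[
\frac{d^{\,w_r(T)}}{400}\ \le\ N_r(T)\ \le\ \frac{21\,(K+1)^2\,d^{\,w_r(T)+3}}{\eps^2}.
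\]
The upper bound is attained by the unbiased estimator of Section~\ref{sec:design}.
\end{theorem}

For example, take a path of $K/2$ edges that ends in a star with $K/2$ leaves. Here $w_1=K/2$ and $w_2=1$. One round needs $\Omega(d^{K/2})$ shots, and level-by-level learning takes $K/2+2$ rounds. Our schedule takes two rounds and $O(d^4K^2/\eps^2)$ shots.

\subsection{Upper bound}
Put $\kappa_v=\alpha_v\beta_v$. Here $\alpha_v=d^3+d^2-d$, except that $\alpha_{\rm root}=1$. We set $\beta_v=1$ if $\ell_v=0$ and $\beta_v=4d^{\ell_v}$ otherwise. In the Pauli variant, $\beta_v=3^{\ell_v}$.

\begin{lemma}\label{lem:var}
For every schedule, $\E\hat\mu=\mu$ and
\[
\Var\hat\mu\le\prod_v\Big(1+\frac{\kappa_v}{n_v}\Big)-1 .
\]
This remains true if the settings of a fragment (input state and late basis) are used equally often instead of being drawn at random.
\end{lemma}
\begin{proof}
Let $\Sigma_v=\E(\hat O_v-O_v)^2$ and $V_v=\|\Sigma_v\|$. We show from the leaves upward that $\E\hat O_v=O_v$ and
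\begin{equation}\label{eq:step}
1+V_v\le\Big(1+\frac{\kappa_v}{n_v}\Big)\Pi,\qquad \Pi=\prod_c(1+V_c).
\end{equation}
Iterating this inequality gives the lemma.

\emph{Mean.} The estimates $\hat O_c$ of different children use disjoint subtrees, so they are independent. Conditioned on them, the shots at $v$ are independent. By (F1) and (F2), or the one-qubit shadow identity in the Pauli variant, each $Y$ has conditional mean
\[
B=\Phi_v^\dagger\Big(M_v\otimes\bigotimes_c\hat O_c\Big).
\]
Independence and~\eqref{eq:rec} give $\E\hat O_v=\E B=O_v$.

\emph{Shot noise.} By unbiasedness,
\[
\E\hat O_c^2=O_c^2+\Sigma_c\preceq(1+V_c)I .
\]
Fix $\psi$, and let $\rho$ be the reduced state of $\Phi_v(\psi)$ on the early wires. This state does not depend on the children's estimates. The bound in (F2) holds for whatever state is left on the late wires after steps 2 and 3. So, for $\ell_v\ge1$, the conditional mean of $z^2$ is at most
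\[
4\prod_{c\text{ late}}\tr\hat O_c^2\cdot\tr\Big(\rho\bigotimes_{c\text{ early}}\hat O_c^2\Big).
\]
For $\ell_v=0$ the factor $4$ is absent. Averaging over the independent children gives $\E[z^2\mid\psi]\le\beta_v\Pi$.

In the Pauli variant, write $\hat O_c=y_0I+\sum_{j=1}^3y_j\sigma_j$. Measuring $\sigma_j$ contributes to $g$ an outcome of the observable $y_0I+3y_j\sigma_j$. The square of this observable, averaged over $j$, is
\[
G_c=\hat O_c^2+2\textstyle\sum_{j\ge1}y_j^2\,I\preceq\hat O_c^2+(\tr\hat O_c^2)I .
\]
Thus $\E G_c\preceq3(1+V_c)I$. The conditional mean of $z^2$ is at most the expectation in $\Phi_v(\psi)$ of $\bigotimes_{\rm early}\hat O_c^2\otimes\bigotimes_{\rm late}G_c$, so again $\E[z^2\mid\psi]\le\beta_v\Pi$.

In both cases (F1) gives $\E Y^2\preceq\kappa_v\Pi I$. For conditionally independent shots $Y_i$, cross terms vanish after centering, so
\begin{equation}\label{eq:noise}
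\E(\hat O_v-B)^2\preceq\frac1{n_v^2}\sum_i\E Y_i^2\preceq\frac{\kappa_v}{n_v}\Pi I .
\end{equation}
If the settings are used equally often, the averages over $i$ of the first and second moments of $Y_i$ are unchanged. The mean and~\eqref{eq:noise} then hold as before.

\emph{Inherited error.} Let $\Delta=\bigotimes_c\hat O_c-\bigotimes_cO_c$. Independence gives
\[
\E\Delta^2=\bigotimes_c(O_c^2+\Sigma_c)-\bigotimes_cO_c^2\preceq(\Pi-1)I,
\]
where the inequality follows by expanding the product. Since $B-O_v=\Phi_v^\dagger(M_v\otimes\Delta)$, (F3) gives
\[
\E(B-O_v)^2\preceq\Phi_v^\dagger(M_v^2\otimes\E\Delta^2)\preceq(\Pi-1)I .
\]
The conditional mean of $\hat O_v-B$ is zero, so $\Sigma_v$ is the sum of this term and the left side of~\eqref{eq:noise}. This proves~\eqref{eq:step}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Use the greedy schedule with threshold $w=w_r(T)$. It ends within $r$ rounds by Lemma~\ref{lem:greedy}. Since $\alpha_v\le\frac54d^3$, we have $\kappa_v\le5d^{w+3}$. Take $n_v=\lceil20(K+1)d^{w+3}/\eps^2\rceil$ at each of the $K+1$ fragments. Then $\sum_v\kappa_v/n_v\le\eps^2/4$, so $\Var\hat\mu\le e^{\eps^2/4}-1<\eps^2/3$. Chebyshev's inequality completes the proof.
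\end{proof}

\subsection{Lower bound}
We hide a Pauli operator at each branching vertex of a skeleton. A fragment reveals its own operator only to an experiment that is matched to the operators one level below. Each round then uncovers one level, and $r$ rounds fall one level short.

The averaging over Pauli strings in Lemma~\ref{lem:shot} follows lower bounds for learning without quantum memory~\cite{cchl}. Comparing with an oracle that is switched on one level per round is standard in parallel query complexity, as in~\cite{bs}. Separations between one round and adaptive protocols are known for other quantum learning tasks~\cite{cgz,goldar}, and~\cite{ff} gives a hierarchy for feed-forward within a single copy of a state.

Let $w=w_r(T)$. If $w=0$, the bound says only that one shot is needed, so assume $w\ge1$.

\emph{The instance.} Fix a $(w,r)$-skeleton in $T$. Call the apex of each $(w,j)$-skeleton in its recursive definition a \emph{branch vertex of level $j$}. Give every branch vertex $v$ of level less than $r$ an independent, uniform label $P_v\in\{I,X,Y,Z\}^{\otimes q}$. Give the level-$r$ vertex the label $P_v=I$ and an independent, uniform sign $b_v=b\in\{\pm1\}$. All other branch vertices have $b_v=1$.

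Every $S_v$ is one qubit, and $M_v=Z$. For a branch vertex $v$ of level $j\ge1$, let $Q_v$ act on the outgoing wires of $v$ as follows. On each of the $w$ skeleton wires it is the label of the level-$(j-1)$ vertex to which that wire leads. On the other wires it is the identity. At level $0$, let $Q_v=I$. With $D_v$ the total dimension of the outgoing wires, set
\begin{equation}\label{eq:hard}
\Phi_v(\rho)=\frac{\tr(\rho)\,I+b_v\tr(P_v\rho)\,Z\otimes Q_v}{2D_v}.
\end{equation}
This is a channel: it measures $P_v$, obtains $y=\pm1$, and prepares $(I+yb_vZ\otimes Q_v)/(2D_v)$.

The remaining fragments are \emph{fixed}, meaning independent of the labels and of $b$. They put $|0\rangle$ in $S_v$. A fixed fragment on the skeleton forwards its input along the skeleton, and any other discards its input. All their other outgoing wires are maximally mixed.

Subtrees that do not meet the skeleton have effective observable $I$. Also $\Phi_v^\dagger(Z\otimes Q_v)=b_vP_v$. By~\eqref{eq:rec} and induction, $O_v=b_vP_v$ at every branch vertex, and so $\mu=b$. An estimate of $\mu$ within $\eps<1$ therefore determines $b$.

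Define the \emph{null channel} at $v$ by $\Phi_v^0(\rho)=\tr(\rho)I/(2D_v)$.

\begin{lemma}\label{lem:shot}
Fix a branch vertex $v$ of level at least $1$, the values $P_v$ and $b_v$, and the settings of one shot. Let $p$ and $p_0$ be the outcome distributions under $\Phi_v$ and $\Phi_v^0$. Then $p(k)=p_0(k)(1+x(k))$ with $|x(k)|\le1$. Moreover, $\chi=\sum_kp_0(k)x(k)^2$ has average at most $d^{-w}$ over the $w$ labels in $Q_v$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the state of the input and the ancilla $R$, and let $\{E_k\}$ be the measurement. Put $C_\pm=\tr_{\rm in}[\frac12(I\pm P_v)\varphi]\succeq0$ and $C=C_+-C_-$. Note that $C_++C_-=\varphi_R$. For Hermitian $W$ on the outputs with $\|W\|\le1$,
\[
\varphi_R\otimes I\mp C\otimes W=C_+\otimes(I\mp W)+C_-\otimes(I\pm W)\succeq0 .
\]
In particular, $p_0(k)=0$ implies $p(k)=0$, and we set $x(k)=0$ in that case. Otherwise, for Hermitian $H$ on the $w$ skeleton wires, extended by the identity on the others, define
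\[
f_k(H)=\frac{\tr[E_k(C\otimes Z\otimes H)]}{\tr[E_k(\varphi_R\otimes I)]}.
\]
The operator inequality gives $|f_k(H)|\le\|H\|$. So $f_k(H)=\tr(X_kH)$ for a Hermitian $X_k$ with trace norm at most $1$, and $X_k$ does not depend on $Q_v$. By~\eqref{eq:hard}, $x(k)=b_v\tr(X_kQ_v)$. The $d^{2w}$ Pauli strings are orthogonal with squared Hilbert--Schmidt norm $d^w$, so
\[
\E_{Q_v}\,x(k)^2=d^{-w}\tr X_k^2\le d^{-w}.
\]
Summing against $p_0$ proves the claim.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider an $r$-round protocol with at most $N\le d^w/400$ shots. Extend it arbitrarily to outcome sequences that cannot occur, keeping the same budget. Define a \emph{reference process} as follows: in round $t$, each shot at a branch vertex of level at least $t$ is answered by the null channel. Call these shots \emph{masked}, and answer all other shots correctly. The level-$r$ vertex is masked in every round. So the reference transcript is independent of $b$, and the protocol finds $b$ with probability at most $1/2$. All expectations below refer to the reference process, including the labels, the sign and the seed.

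\emph{Masked shots carry little information.} Fix a round $t$ and a branch vertex $v$ of level $j\ge t$. Let the \emph{view} consist of the seed, all outcomes of rounds before $t$, and the round-$t$ outcomes at $v$ and its ancestors. The settings of each shot in the view are determined by earlier parts of the view. Each outcome in the view comes from a fixed fragment, a null channel, or a branch vertex of level at most $t-2$. Indeed, higher levels are masked before round $t$, and $v$ and its branch ancestors are masked in round $t$.

The law of the view therefore depends only on labels of level at most $t-2$. The labels in $Q_v$ have level $j-1\ge t-1$, so they remain uniform given the view, $P_v$ and $b$. The view determines the number and settings of the round-$t$ shots at $v$, and Lemma~\ref{lem:shot} applies to each of them.

Number all shots in order of execution. Let $x_i$ and $\chi_i$ be the quantities of Lemma~\ref{lem:shot} for shot $i$ if it is masked. Set both to $0$ if shot $i$ is unmasked or is not run. Summing over $v$ and $t$ gives
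\begin{equation}\label{eq:chi}
\E\sum_i\chi_i\le N d^{-w}\le\frac1{400}.
\end{equation}

\emph{The two processes are close.} The true process has density $L=\prod_i(1+x_i)$ with respect to the reference process. Given the labels, the sign, the seed and the earlier outcomes, $\chi_i$ is determined, and $x_i$ has mean $0$ and second moment $\chi_i$.

Let $\eta=1/25$. Let $J_i=1$ if $\chi_1+\dots+\chi_i\le\eta$ and $J_i=0$ otherwise, and put $L'=\prod_i(1+J_ix_i)$. Conditioning on one shot at a time gives
\[
\E L'=1,\qquad \E\prod_i\frac{(1+J_ix_i)^2}{1+J_i\chi_i}=1 .
\]
Since $\prod_i(1+J_i\chi_i)\le e^\eta$, we get $\E(L'-1)^2\le e^\eta-1$. By~\eqref{eq:chi} and Markov's inequality, $\Pr[L\ne L']\le1/16$. The total variation distance between the two processes is
\begin{align*}
\E(1-L)_+&\le\E(1-L')_++\Pr[L\ne L']\\
&\le\tfrac12\sqrt{e^{1/25}-1}+\tfrac1{16}<0.164 .
\end{align*}
In the true process the protocol thus finds $b$ with probability less than $0.664<2/3$. It must fail its guarantee for some choice of labels and sign.
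\end{proof}

\subsection{How many rounds a runtime needs}
Let $N_r(K)$ be the maximum of $N_r(T)$ over rooted trees with $K$ cuts.

\begin{corollary}\label{cor:worst}
(a) For all $K$ and $r$,
\[
\frac{d^{\,K^{1/r}-2}}{400}\le N_r(K)\le\frac{21(K+1)^2d^{\,K^{1/r}+3}}{\eps^2}.
\]
(b) On every tree, $\lfloor\log_2(K+2)\rfloor$ rounds allow $O(d^4K^2/\eps^2)$ shots, and $\text{depth}+1$ rounds allow $O(d^3K^2/\eps^2)$ shots.

(c) Fix $d$, $\eps$ and $0<\delta<1$, and let $K\to\infty$. If $r\ge(1+\delta)\ln K/\ln\ln K$, then $N_r(K)\le K^{2+o(1)}$. If $r\le(1-\delta)\ln K/\ln\ln K$, then $N_r(K)$ is superpolynomial in $K$.
\end{corollary}
\begin{proof}
A $(w,r)$-skeleton has at least $w+w^2+\dots+w^r$ edges, and the complete tree attains this number. The sum lies between $w^r$ and $(w+1)^r-1$. Padding with leaves, the largest value of $w_r(T)$ over trees with $K$ edges lies between $\lfloor K^{1/r}\rfloor-1$ and $K^{1/r}$. This gives (a).

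For $r=\lfloor\log_2(K+2)\rfloor$ we have $2^{r+1}-2>K$, so $w_r(T)\le1$. For $r=\text{depth}+1$ we have $w_r(T)=0$. This gives (b).

In the two cases of (c), $K^{1/r}\le(\ln K)^{1/(1+\delta)}$ and $K^{1/r}\ge(\ln K)^{1/(1-\delta)}$, respectively. Now apply (a).
\end{proof}

At every $r$, one extra round can save exponentially many shots. On the trees that show this, our bounds match up to a constant.

\begin{corollary}
Fix $d$, $\eps$ and $r$. Let $T$ be the complete $w$-ary tree of height $r$. As $w\to\infty$, $N_r(T)=\Theta(d^w)$ and $N_{r+1}(T)=O(w^{2r})$.
\end{corollary}
\begin{proof}
Here $K=O(w^r)$, $w_r(T)=w$ and $w_{r+1}(T)=0$. Theorem~\ref{thm:main} gives all claims except $N_r(T)=O(d^w)$. For that, run the vertices at height $j<r$ in round $j+1$, and the root in round $r$. Only the root has late children. Give it $\lceil32d^w/\eps^2\rceil$ shots, and give every other fragment $\lceil10Kd^3/\eps^2\rceil$ shots. Then $\sum_v\kappa_v/n_v\le\eps^2/4$, and Lemma~\ref{lem:var} applies as before.
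\end{proof}

These bounds translate into time. Suppose there are $p$ QPUs, each round waits $\tau_0$ in a queue, and each shot takes $\tau$. Then $r$ rounds with $N$ shots need quantum execution time at least $r\tau_0+N\tau/p$, and our task graph needs at most $r\tau$ more than that. Polynomially many QPUs therefore do not move the threshold in Corollary~\ref{cor:worst}(c).

\subsection{Arbitrary wire directions}
Now let the edges of the tree have any directions, so that a fragment may have several inputs. Choose any root, and define children, schedules and $w_r(T)$ from the resulting rooted tree.

\begin{proposition}\label{prop:poly}
For arbitrary wire directions, $r$ rounds and $O(d^{4w+4}K^3/\eps^2)$ shots suffice, where $w=w_r(T)\le K^{1/r}$.
\end{proposition}
\begin{proof}
If the edge between $v$ and its parent enters $v$, let $X_v$ be the effective observable of $T_v$, and write $|\cdot|$ for the operator norm on that edge. If the edge leaves $v$, let $\omega$ be the state prepared by $T_v$. Put $X_v=\tr_S[(\bigotimes_{u\in T_v}M_u)\omega]$, where $S$ collects the local registers of $T_v$, and write $|\cdot|$ for the trace norm. At the root, $X_v=\mu$.

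In all cases $X_v=\Lambda_v((X_c)_c)$. The multilinear map $\Lambda_v$ feeds the operators on incoming child wires into $\Phi_v$, and traces the outputs against $M_v$ and the operators on outgoing child wires. Channels contract the trace norm of Hermitian operators. Hence $|\Lambda_v((H_c)_c)|\le\prod_c|H_c|$ for Hermitian $H_c$, and $|X_v|\le1$.

Use the greedy schedule with threshold $w$, and $n$ shots per fragment. In each shot, record the outcome of $M_v$ as a factor and treat the wires as follows.
\begin{itemize}
\item On an early outgoing wire, measure $\hat X_c$ and record the outcome.
\item On an early incoming wire, prepare an eigenvector of $\hat X_c$ with probability $|\lambda|/|\hat X_c|$, where $\lambda$ is its eigenvalue. Record $\operatorname{sgn}(\lambda)|\hat X_c|$, or $0$ if $\hat X_c=0$.
\item On each late wire and on the parent wire, store a matrix $F$. For an incoming wire, prepare an independent $\psi$ as in (F1) and store $F_\psi$. For an outgoing wire, measure it alone as in (F2) and store $(d+1)\xi-I$.
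\end{itemize}
A late wire later contributes the factor $\tr(\hat X_cF)$. Its modulus is at most $d^2|\hat X_c|$, because $\|F_\psi\|=d^2$ and $\|(d+1)\xi-I\|_1=2d-1$.

Let $\hat X_v$ be the average of the product of all factors times the parent matrix $F$, with $F=1$ at the root. By (F1) and (F2), its mean given the children is $B=\Lambda_v((\hat X_c)_c)$. For an incoming parent wire, $|\cdot|\le\|\cdot\|_2$ and $\|F\|_2^2\le2d^4$. For an outgoing one, $|\cdot|^2\le d\|\cdot\|_2^2$ and $d\|F\|_2^2\le2d^4$. So, given the children, the mean of $|\hat X_v-B|^2$ is at most $(\kappa/n)\prod_c|\hat X_c|^2$ with $\kappa=2d^{4w+4}$.

Multilinearity also gives $|B-X_v|\le\prod_c(1+|\hat X_c-X_c|)-1$. Put $e_v=(\E|\hat X_v-X_v|^2)^{1/2}$. Expanding this product, and using Minkowski's inequality and the independence of the children, yields
\[
1+e_v\le\big(1+\sqrt{\kappa/n}\big)\prod_c(1+e_c).
\]
With $n=\lceil9\kappa(K+1)^2/\eps^2\rceil$ we get $e_{\rm root}\le e^{\eps/3}-1\le0.4\eps$. Markov's inequality completes the proof.
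\end{proof}

Rooted trees are a special case of this setting, so the lower bound of Corollary~\ref{cor:worst}(c) carries over. The threshold $(1+o(1))\ln K/\ln\ln K$ thus also holds for the class of trees with arbitrary wire directions.

\subsection{The GHZ case study}
The circuits of~\cite{qiris} are chains of three fragments with $d=2$. For the 4-qubit case, that paper uses 192 tasks at 1000 shots per task and reports a propagated standard error of about $0.039$ on its local simulators.

For this chain $w_1(T)=1$, so one round suffices. Use the Pauli variant with tetrahedral inputs and equally used settings. Three bases per output and four states per input are the usual counts in fragment tomography~\cite{cutqc}. Table~\ref{tab:ghz} distributes the same 192{,}000 shots over 19 tasks.

\begin{table}[h]
\centering
\caption{A one-round task graph for a chain of three fragments}
\label{tab:ghz}
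\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lcccc}
\hline
\textbf{Fragment} & \textbf{Tasks} & \textbf{Shots per task} & $n_v$ & $\kappa_v$\\
\hline\hline
First & 3 & 11{,}000 & 33{,}000 & 3\\
Middle & 12 & 8{,}500 & 102{,}000 & 30\\
Last & 4 & 14{,}250 & 57{,}000 & 10\\
\hline
\end{tabular}
\end{table}

Here $\sum_v\kappa_v/n_v<5.61\times10^{-4}$, so Lemma~\ref{lem:var} bounds the standard error by $0.024$. This bound holds for every circuit and product observable with the same layout, including the 20-qubit GHZ circuit.

\section{Conclusion}
We determined the number of shots needed to evaluate a cut tree circuit in $r$ rounds. It is $d^{w_r(T)}$ up to polynomial factors, and a greedy schedule attains it. In the worst case, about $\ln K/\ln\ln K$ rounds separate superpolynomial from polynomial cost. The schedule needs only ordinary quantum tasks and classical dependencies, which runtimes such as Q-IRIS provide. We have not implemented it.

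The results concern product observables, tree layouts and black-box access without quantum memory between shots. They do not limit methods that exploit a classical description of the fragments. Open problems include the remaining polynomial factor in Theorem~\ref{thm:main}, the exact exponent for arbitrary wire directions, layouts with cycles, and the effect of device noise.

\end{document}
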